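\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cv}{\operatorname{cv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\Crit}{\operatorname{Crit}}

\begin{document}

\title[Critical values of DC functions]{A short proof of the Rataj--Zaj\'\i\v cek theorem on critical values and level sets of DC functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be a locally DC function without stationary points on an open subset of $\R^n$, $n\in\{2,3\}$. J.~Rataj and L.~Zaj\'\i\v cek (2012) proved that the Clarke critical values of $d$ form an $\Ha^{(n-1)/2}$-null set and that the remaining level sets are DC surfaces. We give a one-page proof of the measure estimate, based on the subgradient inequality and a subdivision of a cube. It needs neither the Morse--Sard theorem for DC functions nor the structure theory of singular sets of convex functions, and it is the same in both dimensions. We also prove the required implicit function theorem and recall how the results on distance spheres in Minkowski, Riemannian and Alexandrov spaces follow.
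\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonempty closed set in a metric space $X$ and put $d_F:=\dist(\cdot,F)$. The sets $S_r(F):=d_F^{-1}(r)$, $r>0$, are called {\it distance spheres}. For $X=\R^n$, $n\in\{2,3\}$, S.~Ferry \cite{Fe} showed that almost all of them are topological manifolds, and J.H.G.~Fu \cite{Fu} obtained better regularity of the spheres and an $\Ha^{(n-1)/2}$-null set of exceptional radii. J.~Rataj and L.~Zaj\'\i\v cek \cite{RZ1} carried these results over to other spaces by means of one theorem on DC functions (differences of convex functions), whose complete statement is Theorem~\ref{main} below.

\medskip
(RZ)\ \ {\it If $n\in\{2,3\}$ and $d$ is a locally DC function without stationary points on an open subset of $\R^n$, then the set of its critical values is $\Ha^{(n-1)/2}$-null, and the level set of every other value of $d$ is a DC surface.}
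\medskip

The proof in \cite{RZ1} covers the critical points by countably many DC hypersurfaces, using a theorem of Zaj\'\i\v cek \cite{Za}, and restricts $d$ to them. For $n=3$, the singular points of these restrictions are covered in turn by DC curves. It then applies the Morse--Sard theorems for DC functions of one variable \cite{Pa} and of two variables. The latter is due to E.M.~Landis \cite{La}, and its detailed proof in \cite{PZ} rests on the theory of BV functions. A more direct argument, with finer conclusions, was given in \cite{RZ2} for distance functions in $\R^2$ and on Riemannian surfaces. It combines a covering of the critical set by Lipschitz graphs with Ferry's inequality \cite[Proposition~1.5]{Fe}, by which, locally outside $F$, one has $|d_F(x)-d_F(y)|\le C\|x-y\|^2$ for critical points $x,y$.

We observe that every DC function $d=f-g$ satisfies an inequality of Ferry's type once a critical point $x$ is replaced by the points $x+p$, where $p$ is a common subgradient of $f$ and $g$ at $x$ (Lemma~\ref{ineq}). For a suitable choice of $f$ and $g$, this replacement turns each non-stationary critical point into a set containing a segment, and each segment meets a rational coordinate hyperplane. So no curved surfaces have to be considered, and it only remains to apply an elementary fact (Lemma~\ref{cube}) on countably many hyperplanes. The two Morse--Sard theorems used in \cite{RZ1} come out as by-products (Remark~\ref{rem}).

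The ingredients have the following origins. The use of a quadratic inequality between critical values is Ferry's idea. The substitution $x+p$ is due to G.J.~Minty \cite{Mi}, and G.~Alberti and L.~Ambrosio \cite{AA} used it, together with slicing by planes, to study singular sets of monotone operators. In optimization, the points $x+p$ are known as the stationary points of the difference of the Moreau envelopes of $f$ and $g$, a regularization due to J.-B.~Hiriart-Urruty \cite{HU} which takes the value $d(x)$ there (see \cite[Section~3]{KZA}). Lemma~\ref{cube} is a known statement of Morse--Sard type (cf.\ \cite{Bat,Mo}). The chain estimate in its proof is the usual one, but a scaling argument takes the place of density and covering theorems. What we have not found in the literature is the combination of these ideas into a proof of (RZ).

\section{Preliminaries}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product. For $s>0$, the Hausdorff content $\Ha^s_\infty(A)$ is the infimum of $\sum_i(\diam A_i)^s$ over all countable covers $(A_i)$ of $A$. It is countably subadditive and has the same null sets as the Hausdorff measure $\Ha^s$.

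Let $G\subset\R^n$ be open. A function $d:G\to\R$ is {\it locally DC} if it is a difference of two convex functions on some ball around each point. It is {\it locally semiconcave} if, on some ball around each point, $d-\frac c2\|\cdot\|^2$ is concave for some $c>0$. The second property implies the first, and the first implies that $d$ is locally Lipschitz.

\begin{definition}\label{crit}
Let $d$ be locally Lipschitz on $G$. A point $a\in G$ is {\it stationary} if the Fr\'echet derivative $d'(a)$ exists and is zero. It is {\it regular} if
$$\limsup_{x\to a,\ t\to0+}\frac{d(x+tv)-d(x)}{t}<0\quad\text{for some }v\in\R^n,$$
and {\it critical} otherwise, that is, if the Clarke subdifferential $\partial^Cd(a)$ contains $0$. We write $\Crit(d)$ for the set of critical points and $\cv(d):=d(\Crit(d))$.
\end{definition}

Regularity is an open condition, so $\Crit(d)$ is closed in $G$.

For a convex function $f$ on an open convex set, $\partial f(x)$ denotes the nonempty convex set of all $p$ such that $f(y)-f(x)\ge\langle p,y-x\rangle$ for every $y$. We use two textbook facts about convex $f$ and $g$.
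\begin{enumerate}
\item[(A)] If $\partial f(x)=\{p\}$, then $f'(x)=p$ (see \cite[Theorem~25.1]{Ro}).
\item[(B)] If $x\in\Crit(f-g)$, then $\partial f(x)\cap\partial g(x)\neq\emptyset$. This is the sum rule $\partial^C(f-g)(x)\subset\partial f(x)-\partial g(x)$ (see \cite[Propositions 2.2.7, 2.3.1 and 2.3.3]{Cl}).
\end{enumerate}

\begin{definition}
A nonempty set in $\R^n$ is an $(n-1)$-dimensional {\it DC surface} (resp.\ {\it semiconcave surface}) if, near each of its points and in suitable orthonormal coordinates, it coincides with the graph of a locally DC (resp.\ locally semiconcave) function on an open subset of $\R^{n-1}$.

For a subset $A$ of a metric space and $a\in A$, let $\reach(A,a)$ be the supremum of all $\rho\geq 0$ such that each point at distance less than $\rho$ from $a$ has exactly one nearest point in $A$. The set $A$ has {\it locally positive reach} if $\reach(A,\cdot)>0$ on $A$, and {\it positive reach} if $\inf_A\reach(A,\cdot)>0$.
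\end{definition}

The next implicit function theorem is known; in \cite{RZ1} it is taken from \cite[Proposition~5.9]{VZ} and \cite[Theorem~3.3 and Corollary~3.4]{Fu}. It plays no role in the measure estimate, and we prove it only to be self-contained. The partial Legendre transforms in part (i) are a device which goes back to \cite{Za} (see also \cite[Theorem~2.3]{KM}), and the last step of (i) is a special case of P.~Hartman's composition theorem \cite{Ha}.

\begin{proposition}\label{impl}
Let $n\ge2$, let $d$ be locally DC on $G$, and let $a$ be a regular point with $d(a)=r$. Then the intersection of $d^{-1}(r)$ with some open neighbourhood of $a$ is an $(n-1)$-dimensional DC surface. If $d$ is locally semiconcave, this surface is semiconcave and $\reach(\{d\ge r\},a)>0$.
\end{proposition}

\begin{proof}
Assume $a=0$ and $r=0$. Choose orthonormal coordinates $(u,t)\in\R^{n-1}\times\R$ with the $t$-axis in the direction $v$ of Definition~\ref{crit}. There are $\ep>0$, a small interval $I=[-\delta,\delta]$ and a small open ball $U\ni0$ such that $d(u,t)+\ep t$ is nonincreasing in $t\in I$ for each $u\in U$. After shrinking $U$, we have $d(u,-\delta)>0>d(u,\delta)$. So $d(u,\cdot)$ has a unique zero $s(u)$ in $I$, and on $U\times I$
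\begin{equation}\label{err}
d(u,t)\ge0\iff t\le s(u),\qquad \ep|t-s(u)|\le|d(u,t)|.
\end{equation}
Taking $t=s(u')$, we see that $s$ is Lipschitz.

(i) We may assume that $d=f-g$ on $U\times I$, where $f,g$ are convex and $L$-Lipschitz on $\R^n$. Put $\eta:=\ep/2$, $M:=\max(f,g)$ and, for integers $j$,
$$\psi_j(u):=\min_{t\in I}\big(\eta^{-1}M(u,t)-jt\big),\qquad \sigma_j:=\psi_j-\psi_{j+1}.$$
Each $\psi_j$ is convex, so $\sigma_j$ is DC, and its values lie in $I$. Fix $u\in U$. The right derivatives of $f(u,\cdot)$ and $g(u,\cdot)$ at $s(u)$ differ by at least $2\eta$, and both are subgradients of $M(u,\cdot)$ at $s(u)$. Hence so are $j\eta$ and $(j+1)\eta$ for some $|j|\le L/\eta$. For this $j$, both minima are attained at $s(u)$, and so $\sigma_j(u)=s(u)$. Together with \eqref{err}, this gives
$$s(u)=\max_{|j|\le L/\eta}\big(\sigma_j(u)-\ep^{-1}|d(u,\sigma_j(u))|\big),\qquad u\in U.$$
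The function $(u,\alpha,\beta)\mapsto f(u,\alpha-\beta)+L(\alpha+\beta)$ is convex, and nondecreasing in $\alpha$ and $\beta$. Substituting $\alpha=\psi_j(u)$ and $\beta=\psi_{j+1}(u)$, we see that $f(u,\sigma_j(u))$ is DC, and the same holds for $g$. Since sums and finite maxima of DC functions are DC, so is $s$.

(ii) Let $d-\frac c2\|\cdot\|^2$ be concave on $U\times I$, and put $A:=\{d\ge0\}$. If $x,x'\in A\cap(U\times I)$, $\lambda\in[0,1]$ and $(u,t)=\lambda x+(1-\lambda)x'$, then $d(u,t)\ge-\frac c2\lambda(1-\lambda)\|x-x'\|^2$. So \eqref{err} yields
\begin{equation}\label{semi}
t-s(u)\le\frac{c}{2\ep}\lambda(1-\lambda)\|x-x'\|^2.
\end{equation}
For $x,x'$ on the graph of the Lipschitz function $s$, this shows that $s$ is semiconcave. Next, a point $q$ close to $0$ has a nearest point in $A$, all such points lie in $U\times I$, and $\rho:=\dist(q,A)<\ep/c$. Suppose that there are two, at mutual distance $\ell>0$. Their midpoint is at distance $(\rho^2-\ell^2/4)^{1/2}\le\rho-\ell^2/(8\rho)$ from $q$ and, by \eqref{semi}, at distance at most $c\ell^2/(8\ep)$ from $A$. Thus $\dist(q,A)<\rho$, a contradiction.
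\end{proof}

\section{Critical values of DC functions and their level sets}

\begin{lemma}\label{ineq}
Let $f,g$ be convex on an open convex subset of $\R^n$ and $d:=f-g$. If $p\in\partial f(x)\cap\partial g(x)$ and $q\in\partial f(y)\cap\partial g(y)$, then
$$|d(y)-d(x)|\le\langle q-p,y-x\rangle\le\|(y+q)-(x+p)\|^2.$$
\end{lemma}

\begin{proof}
Both $f(y)-f(x)$ and $g(y)-g(x)$ lie in the interval $[\langle p,y-x\rangle,\langle q,y-x\rangle]$, which gives the first inequality. The second follows from $4\langle a,b\rangle\le\|a+b\|^2$.
\end{proof}

\begin{lemma}\label{cube}
Let $k\ge1$, $Z\subset\R^k$, and let $h:Z\to\R$ satisfy
\begin{equation}\label{quad}
|h(z)-h(w)|\le\|z-w\|^2,\qquad z,w\in Z.
\end{equation}
Then $\Ha^{k/2}(h(Z))=0$.
\end{lemma}

\begin{proof}
Let $c$ be the supremum of $\Ha^{k/2}_\infty(h(Z))$ over all pairs $(Z,h)$ which satisfy \eqref{quad} and $Z\subset[0,1]^k$. It is finite, since $\diam h(Z)\le k$, and it suffices to show that $c=0$. Condition \eqref{quad} is preserved when $h$ is replaced by $z\mapsto m^2h(a+z/m)$. Hence $\Ha^{k/2}_\infty(h(Z\cap Q))\le cm^{-k}$ for each cube $Q=a+[0,1/m]^k$.

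Take a pair $(Z,h)$ as above and divide $[0,1]^k$ into $m^k$ cubes of side $1/m$. If $Z$ misses one of them, then $\Ha^{k/2}_\infty(h(Z))\le(1-m^{-k})c$.

Suppose that $Z$ meets all of them, and let $z,w\in Z$. Put $z_0:=z$, $z_m:=w$, and for $0<j<m$ choose $z_j\in Z$ in a small cube containing $z+\frac jm(w-z)$. Then $\|z_j-z_{j-1}\|\le3\sqrt k/m$, and summing \eqref{quad} over the $m$ steps gives $|h(z)-h(w)|\le9k/m$. So $\diam h(Z)\le 9k/m$.

Consequently, for every $m$,
$$c\le\max\big\{(1-m^{-k})c,\ (9k/m)^{k/2}\big\}.$$
If $c>0$, both terms are smaller than $c$ for large $m$. Thus $c=0$.
\end{proof}

\begin{proposition}\label{null}
Let $n\ge2$ and let $d$ be a locally DC function without stationary points on an open set $G\subset\R^n$. Then $\Ha^{(n-1)/2}(\cv(d))=0$.
\end{proposition}

\begin{proof}
Covering $G$ by countably many balls, we may assume that $G$ is a ball and $d=f_0-g_0$ with $f_0,g_0$ convex. Then also $d=f-g$, where $f:=2f_0+g_0$ and $g:=f_0+2g_0$. Put
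$$Z_x:=x+\big(\partial f(x)\cap\partial g(x)\big),\qquad Z:=\bigcup_{x\in G}Z_x.$$
By Lemma~\ref{ineq}, setting $h:=d(x)$ on $Z_x$ gives a well-defined function on $Z$ which satisfies \eqref{quad}.

Let $x\in\Crit(d)$. By (B), there is $p\in\partial f_0(x)\cap\partial g_0(x)$, and adding subgradient inequalities gives
$$x+p+\partial f_0(x)+\partial g_0(x)\subset Z_x.$$
The sets $\partial f_0(x)$ and $\partial g_0(x)$ are not both equal to $\{p\}$, since otherwise $d'(x)=0$ by (A). So the convex set $Z_x$ contains a nondegenerate segment, and therefore meets one of the countably many hyperplanes $H_{i,t}:=\{z\in\R^n: z_i=t\}$, $1\le i\le n$, $t\in\mathbb Q$. It follows that
$$\cv(d)\subset\bigcup_{i,t}h(Z\cap H_{i,t}).$$
Each set on the right is $\Ha^{(n-1)/2}$-null by Lemma~\ref{cube} with $k=n-1$.
\end{proof}

For $n\ge4$ the conclusion holds for every subset of $\R$. For $n=2,3$ we obtain \cite[Theorem~3.4]{RZ1}.

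\begin{theorem}\label{main}
Let $G\subset\R^n$ be open, $n\in\{2,3\}$, and let $d:G\to\R$ be locally DC with no stationary point. Then $\Crit(d)$ is closed in $G$, the set $N:=\cv(d)$ satisfies $\Ha^{(n-1)/2}(N)=0$, and for each $r\in d(G)\setminus N$:
\begin{enumerate}
\item[(i)] $d^{-1}(r)$ is an $(n-1)$-dimensional DC surface;
\item[(ii)] if $d$ is locally semiconcave, then $d^{-1}(r)$ is an $(n-1)$-dimensional semiconcave surface and $\{x\in G:d(x)\ge r\}$ has locally positive reach.
\end{enumerate}
\end{theorem}

\begin{proof}
Closedness was noted after Definition~\ref{crit}, and $N$ is null by Proposition~\ref{null}. If $r\notin N$, Proposition~\ref{impl} applies at every point of $d^{-1}(r)$. The other points of $\{d\ge r\}$ are interior points, so the reach is positive there as well.
\end{proof}

\begin{remark}\label{rem}
(i) Even if $d$ has stationary points, (B) gives $\cv(d)\subset h(Z)$. So Lemma~\ref{cube} with $k=n$ shows that $\Ha^{n/2}(\cv(d))=0$ for every locally DC function of $n$ variables. Stationary points are critical, so for $n=1,2$ this contains the Morse--Sard theorems for real DC functions from \cite{Pa,La,PZ}.

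(ii) In Lemma~\ref{ineq} we have $\langle q-p,y-x\rangle\ge0$, so the map $x+p\mapsto x$ is well defined and $1$-Lipschitz on $Z$. In Proposition~\ref{null}, the images of the sets $Z\cap H_{i,t}$ cover $\Crit(d)$, which therefore has $\sigma$-finite measure $\Ha^{n-1}$. This is all that is needed from \cite{Za} in the proof of the weaker result for arbitrary $n$, \cite[Theorem~3.5]{RZ1}.
\end{remark}

\section{Minkowski, Riemannian and Alexandrov spaces}

We recall how the results of \cite{RZ1} on distance spheres in dimensions two and three are deduced; the reduction is the one given there. Let $n\in\{2,3\}$ and let $X$ be an $n$-dimensional space of one of the following kinds:
\begin{enumerate}
\item[(a)] a normed space whose norm has a Lipschitz derivative on the unit sphere;
\item[(b)] a connected complete smooth Riemannian manifold;
\item[(c)] a complete Alexandrov space with a lower curvature bound.
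\end{enumerate}
In case (a), reach and semiconcavity refer to an arbitrary Hilbert norm on $X$. In case (c), let $X^*$ be the open set of points at which there are $n+1$ directions with pairwise obtuse angles. In the other cases put $X^*:=X$. A {\it Lipschitz manifold} of dimension $n-1$ is a metric space locally bilipschitz homeomorphic to open subsets of $\R^{n-1}$.

\begin{theorem}
For each nonempty closed $F\subset X$ there is an $\Ha^{(n-1)/2}$-null set $N\subset(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] If $r\in d_F(X^*\setminus F)\setminus N$, then $S_r(F)\cap X^*$ is an $(n-1)$-dimensional Lipschitz manifold. In case {\rm (a)} it is a semiconcave surface. In cases {\rm (a)} and {\rm (b)}, the set $\{d_F\ge r\}$ has locally positive reach, and positive reach if $F$ is compact.
\item[(ii)] If $\Ha^{(n-1)/2}(X\setminus X^*)=0$, then $S_r(F)\subset X^*$ for all $r\in(0,\infty)\setminus N$. If, in addition, $F$ is compact, then $N$ is closed in $(0,\infty)$.
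\end{enumerate}
\end{theorem}

\begin{proof}
The set $X^*\setminus F$ has a countable atlas of bilipschitz charts $(U_i,\vf_i)$ such that each $d_i:=d_F\circ\vf_i^{-1}$ is locally DC, and even locally semiconcave in cases (a) and (b). In case (a), take a linear isometry of the Hilbert norm onto $\R^n$. Near a point outside $F$, the distance functions from the points of $F$ have uniformly Lipschitz derivatives, so their infimum $d_F$ is semiconcave. In case (b), take smooth charts and use \cite{MM}. In case (c), $d_F$ is semiconcave along geodesics outside $F$ \cite[Proposition~125]{Pl}, and such functions are locally DC in Perelman's charts on $X^*$ \cite{Per}.

Along a shortest path to $F$, the function $d_F$ decreases with unit speed. Since $\vf_i$ is Lipschitz, $d_i$ has no stationary point. Let $Q$ be the set of those $x\in X\setminus F$ for which there is no $i$ such that $x\in U_i$ and $\vf_i(x)$ is a regular point of $d_i$. Then $Q$ is closed in $X\setminus F$, and $d_F(Q\cap X^*)\subset\bigcup_i\cv(d_i)$ is null by Theorem~\ref{main}. Under the hypothesis of (ii), put $N:=d_F(Q)$, which is null because $d_F$ is Lipschitz. Otherwise put $N:=d_F(Q\cap X^*)$.

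For $r\in(0,\infty)\setminus N$, each point of $S_r(F)\cap X^*$ is regular in some chart, and Proposition~\ref{impl} gives the local assertions of (i), except for the reach in case (b). For that we apply to $-d_F$ on $X\setminus F$ the theorem of V.~Bangert \cite{Ban}: on a Riemannian manifold, the sublevel set of a locally semiconvex function at a regular value has locally positive reach. The first assertion of (ii) holds because $Q$ contains $X\setminus(X^*\cup F)$.

Finally, let $F$ be compact. Then $Q\cap d_F^{-1}([\alpha,\beta])$ is compact for $0<\alpha<\beta$, so $d_F(Q)$ is closed in $(0,\infty)$. In cases (a) and (b), the function $\reach(\{d_F\ge r\},\cdot)$ is positive, continuous, and at least $1$ outside a compact set. Hence its infimum is positive.
\end{proof}

\end{document}
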